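\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Bandit Learning in Concave Games Without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask in which concave games players who see only their own noisy payoffs can learn to play a Nash equilibrium. Existing guarantees rely on monotonicity or a similar global structure. We show that no such structure is needed. There is a no-regret rule whose realized actions converge to a Nash equilibrium with probability $1$ in every concave game with Lipschitz payoff gradients that has no continuum of equilibria. A second no-regret rule attains squared distance $\tilde O(n^{-1/2})$, the single-agent rate, in almost every such game. The exception for continua cannot be removed: no rule converges to an equilibrium in all three-player concave games, even with exact gradients, unbounded memory and shared randomness. It disappears if players observe each other's actions.
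\end{abstract}
\maketitle

\section{Introduction}

An agent who repeatedly picks an action and sees only the resulting reward cannot tell how many other agents there are, what they do, or what they want. She can still avoid regret. If all agents do so, can their actions settle at an equilibrium? Does the answer depend on what they observe?

\citet{BLM} raised these questions for concave games. They proved that mirror descent with bandit feedback converges almost surely in strictly monotone games, with mean squared error $O(n^{-1/3})$ in strongly monotone ones. Monotonicity is a strong restriction. It excludes every game with two isolated equilibria, and every game whose equilibrium repels the gradient dynamics. This paper determines how far their conclusion extends once the players are free to use other no-regret rules.

\subsection*{Related work}
For strongly monotone games, the rate was improved to $\tilde O(n^{-1/2})$ by \citet{Ba} and \citet{DFR}. \citet{TK23} obtained this rate under strong variational stability, a condition from \citet{MZ}. The exponent is minimax optimal for one agent with noisy payoffs \citep{Sha}, though exact payoffs permit faster rates \citep{HH}. Merely monotone games are treated by \citet{TK20} and \citet{DWY}, and several classes of one-dimensional games by \citet{BBF}. In all these works a global property of the game guides local steps toward equilibrium.

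For finite games, random search can replace such guidance. Building on \citet{FY}, \citet{GL} gave a payoff-based rule whose mixed strategies converge almost surely to an equilibrium in generic finite games. This is the closest antecedent of our positive results. The continuous case has an additional difficulty. Mixed strategies can converge while every pure profile is still sampled infinitely often. If \emph{realized} actions converge, the players eventually observe nothing outside a neighborhood of the limit, and local payoffs say little about payoffs elsewhere.

On the negative side, the theorems of \citet{HM03,HM06} and \citet{MPPS} concern stationary dynamics or bounded recall. \citet{Bab} studies the limits of completely uncoupled rules in finite games, notably for pure equilibria.

\subsection*{Our contributions}
\begin{enumerate}
\item A payoff-based no-regret rule converges almost surely in every concave game whose set of equilibria is totally disconnected (Theorem~\ref{thm:conv}). This includes every game with finitely many equilibria.
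\item A second rule converges at rate $\tilde O(n^{-1/2})$ after almost every linear perturbation of \emph{any} concave game, and in all strongly monotone or strongly variationally stable games (Theorem~\ref{thm:rate}).
\item No rule converges to an equilibrium in all concave games, even with exact gradients (Theorem~\ref{thm:imp}). With observed actions, one does (Proposition~\ref{prop:obs}).
\end{enumerate}
The rules are search procedures with very long transients. They establish what bandit information permits and are not meant for practical use.

Several ingredients are borrowed. We use the gradient estimator of \citet{Spa} and \citet{FKM}, the normal map of \citet{Rob}, and subdivision guided by topological degree \citep{Kea}. Encoding messages in play is familiar from uncoupled dynamics \citep{HMan,Bab} and multiplayer bandits \citep{BP}. The new problem is that convergence destroys the means of communication: as actions concentrate, a player may cease to affect the others. Our main tool, Lemma~\ref{lem:split}, shows that the players can always divide into smaller groups that can continue on their own.

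\section{Problem setup and preliminaries}

\subsection{Concave games}
Player $i\in\{1,\dots,N\}$ has a compact convex action set $\X_i\subset\R^{d_i}$ with nonempty interior, and a continuous payoff $u_i$ on $\X=\prod_i\X_i$. As in \citet{BLM}, a \emph{concave game} is one in which $u_i$ is concave in $x_i$ and $v_i=\nabla_{x_i}u_i$ is Lipschitz on $\X$.

At stage $n$, player $i$ plays $X_{i,n}$ and observes $\hat u_{i,n}=u_i(X_n)+\zeta_{i,n}$. Given the past and all current choices, the noise has mean zero and uniformly bounded variance. It may be zero. A \emph{payoff-based rule} uses only $\X_i$, private randomness, and the player's own past actions and observations. It is not given $N$, the player's index, or any constant of the game. It has \emph{no regret} if
\[
\limsup_{n\to\infty}\ \max_{x'\in\X_i}\frac1n\sum_{t\le n}\bigl[u_i(x';X_{-i,t})-u_i(X_t)\bigr]\le0\qquad\text{a.s.}
\]
against all strategies of the other players, including adaptive ones.

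We write $\|\cdot\|$ for the maximum norm and $\R^A=\prod_{i\in A}\R^{d_i}$. Subscripts $A$ and $-A$ denote the coordinates of a set of players and of its complement. A \emph{box} is a product of nondegenerate closed intervals with dyadic endpoints. Constants in $O(\cdot)$ may depend on the game and the noise.

\subsection{Nash equilibrium and nondegenerate games}
A profile $x$ is a Nash equilibrium if and only if $\langle v(x),x'-x\rangle\le0$ for all $x'\in\X$. Let $\Pi=(\Pi_i)$ be the Euclidean projection onto $\X$. The \emph{normal map} of the game is
\begin{equation}
G_i(y)=y_i-\Pi_iy_i-v_i(\Pi y).
\end{equation}
It is Lipschitz, and $C_0:=\sup_y\|G(y)-y\|<\infty$. Its zero set $Z$ is compact, and nonempty by Brouwer's theorem. The projection $\Pi$ is a homeomorphism from $Z$ onto the set of equilibria, with inverse $x\mapsto x+v(x)$.

A \emph{tangent map} at $y^*\in Z$ is a locally uniform limit of $z\mapsto G(y^*+r_jz)/r_j$ with $r_j\to0^+$. By Arzel\`a--Ascoli, every such sequence has a convergent subsequence.

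\begin{definition}
The game is \emph{nondegenerate} if, for every tangent map $f$ at a point of $Z$ and every nonempty set $A$ of players,
\begin{equation}\label{eq:nd}
f_A(z_A,\cdot)\equiv0\quad\Longrightarrow\quad z_A=0 .
\end{equation}
\end{definition}

This is a weak form of invertibility of the Jacobian at equilibrium. It imposes no stability or sign condition.

\begin{proposition}\label{prop:generic}
\leavevmode
\begin{enumerate}
\item[(a)] For every concave game and Lebesgue-almost every $c$, the game with payoffs $u_i(x)+\langle c_i,x_i\rangle$ is nondegenerate.
\item[(b)] Suppose that an equilibrium $x^*$ and constants $\lambda_i,\beta>0$ satisfy
\[
\textstyle\sum_i\lambda_i\langle v_i(x),x_i-x_i^*\rangle\le-\beta\|x-x^*\|^2\quad\text{on }\X,
\]
as in any strongly monotone game. Then the game is nondegenerate.
\item[(c)] In a nondegenerate game, $Z$ is finite and $\dist(y,Z)=O(\|G(y)\|)$.
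\end{enumerate}
\end{proposition}

\section{Exploiting bandit feedback}\label{sec:tools}

\subsection{Probes and rounds}
Player $i$ fixes a Euclidean ball in $\X_i$ with center $p_i$ and radius $b_i$. Given a pivot $x_i\in\X_i$ and $\delta\in(0,1]$, she draws a uniform unit vector $\omega$, plays $(1-\delta)x_i+\delta(p_i+b_i\omega)$, and sets $\hat v_i=d_i\hat u_i\omega/(b_i\delta)$. Condition on the past and on the others' current actions $X_{-i}$. By the divergence theorem, the mean of $\hat v_i$ is the average of $v_i(\cdot\,;X_{-i})$ over the ball bounded by the sampling sphere \citep{FKM}. Hence
\begin{equation}\label{eq:est}
\mathbb E\,\hat v_i=v_i(x_i;X_{-i})+O(\delta),\qquad \mathbb E\|\hat v_i\|^2=O(\delta^{-2}).
\end{equation}

Both rules run in rounds $k=1,2,\dots$, with the following parameters.
\[
\begin{array}{l|ccc}
 &\eps_k&J_k&m_k\\\hline
\text{anchored search}&2^{-k^2}&2^{k^3}&3^{k^2}\\
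\text{multiscale search}&2^{-k}/k&k^4&2w_k^5+1
\end{array}
\]
The slowly growing integers $w_k$ are specified below. Put $\delta_k=\eps_k/k$ and $T_k=k^3J_k\delta_k^{-4}$. We drop the index $k$ when it is clear.

A \emph{block} consists of $T_k$ stages. To \emph{probe} $y_i\in\R^{d_i}$, the player uses pivot $\Pi_iy_i$ and radius $\delta_k$ for one block, and averages her estimates to get $\bar v_i$. Her \emph{reading} is $y_i-\Pi_iy_i-\bar v_i$, rounded to multiples of $\delta_k$. If everyone probes, it estimates $G_i(y)$.

Round $k$ has $J_k$ \emph{search blocks}, each followed by $k$ \emph{rest blocks}. The search blocks are probes that produce a point $y_i^k$, starting from $y_i^0=0$. In rest blocks and unused search blocks, the player probes $y_i^{k-1}$.

A reading of norm above $1/k$ in a rest block is an \emph{alarm}. After an alarm, she spends the remaining rest blocks of the round on gradient ascent, $x_i\leftarrow\Pi_i(x_i+n^{-3/4}\hat v_i)$ with $\delta=n^{-1/4}$ at stage $n$. This iteration starts at $p_i$ and always resumes where it last stopped. Alarms do not affect search blocks.

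\subsection{Surveys}
Each player draws an infinite string of fair bits once. Her \emph{label} in round $k$ is its first $w=w_k$ bits.

Suppose each player has a list of $M=m^w$ points. The \emph{grid} of a box or cube in $\R^{d_i}$ is such a list: cut it into $m^{d_i}$ equal cells and repeat each cell center equally often. A \emph{sweep} consists of one probe for each $\alpha\in\{1,\dots,M\}^{2^w}$, in lexicographic order. The player with label $\ell$ probes the $\alpha_\ell$-th point of her list. Her readings form a \emph{table} indexed by $\alpha$. Its \emph{variation in $\ell$} is the largest distance between two entries whose indices differ only in coordinate $\ell$.

A \emph{survey} has three parts.

\smallskip\noindent\emph{Measurement.}
The players perform a sweep. For $j\ne i$, there is an \emph{edge} $j\to i$ if the variation of $i$'s table in $j$'s label exceeds $6\eps$. A \emph{class} is a strongly connected component of this graph. Its \emph{ancestors} are the players outside it with a path into it. A player's \emph{record} consists of her label, her dimension, and her table with coordinates truncated to $[-k^2,k^2]$. In anchored search it also contains her box and tag, defined below.

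\smallskip\noindent\emph{Exchange.}
The $2^w$ labels take turns, and this cycle is repeated $2^w$ times. On her turn, a player sends all records she knows, padded to a fixed length. Each bit takes one sweep. For a $1$ she follows the sweep, and for a $0$ she stays at her first point. Everyone else follows the sweep. A player with an edge from the sender decodes $1$ if the variation of her new table in the sender's label exceeds $2\eps$.

\smallskip\noindent\emph{Selection.}
Some list indices are designated as admissible. Each class $K$ picks admissible indices for its members so as to minimize the norm of their joint reading in the measurement sweep. In doing so, it sets its ancestors' indices to their choices, which it computes recursively, and all other indices to $1$. Here and below, ties are broken lexicographically.

\smallskip
A record has $O(wk^2M^{2^w})$ bits. So a survey takes at most $k^2m^{c(w)}$ probes, for some $c(w)\ge1$ depending only on $w$. We fix a nondecreasing sequence $w_k\to\infty$ such that
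\begin{equation}\label{eq:w}
(2w_k^5+1)^{c(w_k)+1}\le k\quad\text{for all large }k .
\end{equation}
Then both searches below fit into $J_k$ blocks for large $k$. An instruction may be impossible to carry out because $d_i>w_k$, blocks run out, or received records are malformed. In that case the player keeps her state and probes $y_i^{k-1}$.

\section{Two no-regret learning rules}

\subsection{Anchored search}
The first rule confines each player to a box. Players shrink their boxes only after checking that they will be able to shrink them again. We write $\deg(f,U)$ for the Brouwer degree of $f$ on $U$ at $0$.

\begin{definition}
Let $S$ be a set of players, $B\subset\R^S$ a box, and $f\colon B\to\R^S$ continuous. A nonempty set $g\subset S$ is \emph{$\rho$-anchored} for $f$ on $B$ if the following hold.
\begin{enumerate}
\item[(A1)] There is an open set $U\subset B_g$ such that, for all $y_{-g}\in B_{-g}$, the map $f_g(\cdot,y_{-g})$ has norm at least $\rho$ on $\partial U$ and nonzero degree on $U$.
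\item[(A2)] For all $y_{-g}\in B_{-g}$ and all nonempty $A\subsetneq g$, there are $y_g,y'_g\in B_g$ that agree on $A$ and satisfy $\|f_A(y_g,y_{-g})-f_A(y_g',y_{-g})\|\ge\rho$.
\end{enumerate}
It is \emph{anchored} if this holds for some $\rho>0$.
\end{definition}

Thus, wherever the outsiders settle, $g$ has a solution and its members can communicate. Both conditions survive when the outsiders' boxes shrink.

After a survey of the grids of boxes $B_i$, the tables of a class $K$ define a step function $\hat G_K(y_K,\lambda)$. Here each $y_i\in B_i$, $i\in K$, stands for the first index of a cell containing it, and $\lambda$ lists the indices of all other labels.

A set $g\subset K$ \emph{passes} on a box $C\subset B_K$ if (A1) and (A2) hold for $\hat G_K$ on $C$ with $\rho=3\eps_k$. In this test, $y_{-g}$ ranges over all pairs $(y_{K\setminus g},\lambda)$ with $y_{K\setminus g}\in C_{K\setminus g}$. The degree condition means that some continuous map on $\overline U$ within $\eps_k$ of $\hat G_g(\cdot,y_{-g})$ has nonzero degree. The outcome is a function of finitely many bits.

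Each player keeps a box $B_i$, initially $[-1,1]^{d_i}$, and a \emph{tag}, initially empty. The search in round $k$ is as follows.
\begin{enumerate}
\item Survey the grids of the boxes, with all indices admissible. The selected point is $y^k$. Within each class, players with equal tags form a \emph{group}.
\item If some group of a class $K$ fails on $B_K$, every $i\in K$ \emph{resets}. She takes $B_i=[-k,k]^{d_i}$ and becomes a group by herself.
\item Otherwise, if $k$ is a perfect square, $K$ performs a refinement of largest value, if one exists. A \emph{refinement} consists of a nonempty union $S$ of groups of $K$, new boxes $C_i\subset B_i$ for $i\in S$, and a partition of $S$ into new groups that pass on $C_S\times B_{K\setminus S}$. Each $C_i$ must have vertices in $2^{-k}\mathbb Z^{d_i}$ and $\diam C_i\le\frac12\diam B_i$. The \emph{value} is $\sum_{i\in S}\diam B_i$.
\item Each player takes the smallest label in her group as her tag.
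\end{enumerate}

\subsection{Multiscale search}
In the second rule, each player keeps only a point $y_i$. A \emph{step at scale $r$} goes as follows.
\begin{enumerate}
\item All players start inactive. An inactive player's list repeats $y_i$. An active player's list is the grid of the cube of radius $w^2r$ about $y_i$. Its cells have side less than $r/w^3$.
\item The players perform $w$ sweeps. A player becomes active after the $j$-th sweep if one of its readings has norm above $r/w^3+2j\eps$.
\item They survey the final lists and move to the selected point. For an active player, only points within $wr$ of her cube's center are admissible.
\end{enumerate}
The \emph{global step} is the same, with $r=1$ and cubes centered at the origin. Round $k$ starts at $y^{k-1}$ with the global step. It continues with steps at the scales $2^{-s}$ for $s=\lfloor\log_2w^2\rfloor,\dots,k$, and ends at $y^k$.

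\section{Convergence analysis and results}

A set is \emph{totally disconnected} if its connected components are points. Every finite or countable set of action profiles has this property.

\begin{theorem}\label{thm:conv}
Anchored search is a payoff-based no-regret rule. Suppose that all players follow it in a concave game whose set of Nash equilibria is totally disconnected. Then, with probability $1$, the realized actions $X_n$ converge to a Nash equilibrium.
\end{theorem}

Strictly monotone games have a unique equilibrium, so they form a special case. The proof also gives a weaker conclusion in every concave game: almost surely, $X_n$ approaches the set of equilibria along a set of stages of density one.

\begin{theorem}\label{thm:rate}
Multiscale search is a payoff-based no-regret rule. Suppose that all players follow it in a nondegenerate concave game. Then, with probability $1$, there is a Nash equilibrium $x^*$ such that
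\[
\|X_n-x^*\|^2=O\bigl(n^{-1/2}\log^{12}n\bigr).
\]
\end{theorem}

By Proposition~\ref{prop:generic}, this covers almost every concave game. The exponent matches the minimax bound of \citet{Sha} for the actions played by one agent maximizing a strongly concave quadratic under noise. Our bound is pathwise and asymptotic, with a transient that depends on the game. A long transient is to be expected, since finding fixed points takes exponentially many queries in the dimension \citep{HPV}.

The next result shows that the hypothesis of Theorem~\ref{thm:conv} cannot be dropped, whatever rule is used.

\begin{theorem}\label{thm:imp}
Let three players have action set $[-1,1]$. Let each choose her actions by arbitrary measurable functions of a shared random seed and her own past actions, exact payoffs $u_i(X_n)$ and exact gradients $v_i(X_n)$. Then there is a concave game in which, with positive probability, $X_n$ does not converge to a Nash equilibrium.
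\end{theorem}

So better information about one's own payoff does not remove the obstruction. Information about the other players does.

\begin{proposition}\label{prop:obs}
If players observe their own noisy payoffs and everyone's past actions, there is a rule under which $X_n$ converges almost surely to a Nash equilibrium in every concave game.
\end{proposition}

\section{Concluding remarks}

No-regret bandit learning can reach equilibrium without monotonicity, and generically at the single-agent rate. Only continua of equilibria stand in the way of a universal rule. Three questions remain open. Theorem~\ref{thm:imp} does not exclude almost sure convergence to the \emph{set} of equilibria in all concave games. We do not know whether one rule can give both of our guarantees together with $\tilde O(\sqrt n)$ regret. Finally, our rules use a common stage counter, and we do not know whether it can be dispensed with.

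\appendix

\section{Nondegenerate games}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
(a) The perturbed normal map is $G-c$. By Rademacher's theorem and the area formula, the set where $DG$ is undefined or singular has a null image under the Lipschitz map $G$. For $c$ outside this image, each tangent map is an invertible matrix $D$. If $D_{A,A}z_A+D_{A,-A}z_{-A}=0$ for all $z_{-A}$, then $D_{A,-A}=0$. So $D_{A,A}$ is invertible and $z_A=0$.

(b) Put $y^*=x^*+v(x^*)$. Take $y$ with $y_{-A}=y^*_{-A}$, and let $x=\Pi y$, so that $x_{-A}=x^*_{-A}$. Since $\langle y_i-x_i,x_i-x_i^*\rangle\ge0$,
\[
\sum_{i\in A}\lambda_i\langle G_i(y),x_i-x_i^*\rangle\ge\beta\|x-x^*\|^2 .
\]
Hence $\|x-x^*\|=O(\|G_A(y)\|)$. The identity
\[
y_A-y_A^*=G_A(y)+x_A-x_A^*+v_A(x)-v_A(x^*)
\]
then gives $\|y_A-y_A^*\|=O(\|G_A(y)\|)$. Taking all players for $A$ shows $Z=\{y^*\}$. Rescaling gives $\|z_A\|=O(\|f_A(z_A,0)\|)$ for every tangent map, which implies \eqref{eq:nd}.

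(c) If $\|G(y)\|/\|y-y^*\|\to0$ along a sequence $y\to y^*\in Z$, some tangent map has a zero of norm $1$. This contradicts \eqref{eq:nd} for the set of all players. So zeros are isolated and the bound holds near each of them. It extends to all $y$ because $G$ is continuous and $G(y)-y$ is bounded.
\end{proof}

\section{Properties of probes and surveys}\label{app:survey}

Let $n_k$ be the number of stages before round $k$. Then $n_k\ge kJ_{k-1}T_{k-1}$, and for both rules $T_k/T_{k-1}=o(J_{k-1})$. Since $T_k$ grows at least geometrically,
\begin{equation}\label{eq:short}
T_1+\dots+T_k=o(n_k),\qquad k=O(\log n_k).
\end{equation}
In particular, the search stages have density zero.

\begin{lemma}\label{lem:regret}
Both rules have no regret.
\end{lemma}

\begin{proof}
Fix a player. Let $x_t$ and $\delta(t)$ be her pivot and radius at stage $t$, and put $v_t=v_i(x_t;X_{-i,t})$. By concavity, her regret at stage $t$ against $x'$ is at most $\langle v_t,x'-x_t\rangle+O(\delta(t))$. We have $\delta(t)\to0$. Also $\delta(t)\ge t^{-1/4}$ for large $t$, by \eqref{eq:short} and $T_k\ge\delta_k^{-4}$.

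By \eqref{eq:est}, $\hat v_t=v_t+O(\delta(t))+\xi_t$, where the $\xi_t$ are martingale differences with $\mathbb E\|\xi_t\|^2=O(t^{1/2})$. Since $\sum t^{1/2-8/5}<\infty$, the martingale strong law shows that the partial sums of $\xi_t$ and $\langle\xi_t,x_t\rangle$ over rest stages are almost surely $o(n^{4/5})$.

Among the first $n$ stages, discard the search stages, the blocks that raised an alarm, and any unfinished probe. These are $o(n)$ stages by \eqref{eq:short}, and the discarded rest stages form $O(\log n)$ intervals. Uniformly in $x'$, the regret is therefore at most $o(n)$ plus the sum of $\langle\hat v_t,x'-x_t\rangle$ over the remaining stages.

A remaining probe in round $k$ contributes $O(T_k/k)$, because its reading has norm at most $1/k$ and $\langle y_i-\Pi_iy_i,x'-\Pi_iy_i\rangle\le0$. These terms total $o(n)$. By the telescoping bound for projected gradient steps \citep{Zin}, the gradient stages contribute
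\[
O\Bigl(n^{3/4}+\sum_{t\le n}t^{-3/4}\|\hat v_t\|^2\Bigr).
\]
The series $\sum t^{-7/4}\|\hat v_t\|^2$ has finite mean, so this is $o(n)$ by Kronecker's lemma.
\end{proof}

From now on all players follow the same rule. Consider a block of round $k$ in which they all probe, at a profile $y$. By \eqref{eq:est} and Chebyshev's inequality, all readings are within $O(\delta_k)$ of $G(y)$, except with conditional probability $O(T_k^{-1}\delta_k^{-4})$. Summing over the $(k+1)J_k$ blocks gives $O(k^{-2})$. By Borel--Cantelli, almost surely all these readings have error $O(\delta_k)=o(\eps_k)$ for large $k$.

We fix an outcome where this holds and the players' bit strings are distinct. \emph{The remaining arguments for both rules are deterministic and concern large $k$.} Labels are then distinct, and $w_k$ exceeds $N$ and every $d_i$. Probed points have norm $O(kw_k+w_k^2)=o(k^2)$, so no table is truncated.

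\begin{lemma}\label{lem:survey}
In every survey of a large round, each player obtains the records of her class and its ancestors. If $j\ne i$ and there is no edge $j\to i$, changing $j$'s list point changes $G_i$ by at most $8\eps$. The selected point $y'$ satisfies, for every class $K$,
\begin{equation}\label{eq:sel}
\|G_K(y')\|\le\min_{y_K\ \mathrm{admissible}}\|G_K(y_K,y'_{-K})\|+O(\eps).
\end{equation}
\end{lemma}

\begin{proof}
Readings have error at most $\eps$, which gives the claim about missing edges. Two readings at the same profile differ by at most $2\eps$. So unused labels create no edges, and a $0$ is decoded correctly.

The two profiles that witness an edge have true values more than $4\eps$ apart. When a $1$ is sent, they are probed again and their readings differ by more than $2\eps$. Thus each cycle carries records across every edge, and $N$ cycles suffice. The tables reveal the edges into their owners, so each player can identify her class and compute her ancestors' choices.

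Players outside $K$ and its ancestors have no edge into $K$. Replacing their first points by their selected points changes $G_K$ by at most $8N\eps$. This proves \eqref{eq:sel}.
\end{proof}

\section{Asymptotic convergence analysis}

We use the standard properties of the Brouwer degree: existence of a zero, additivity and excision, homotopy invariance (also with varying domains), and the formula for Cartesian products \citep{Dei}.

\begin{lemma}\label{lem:product}
Let $H$ be a nonempty disjoint union of sets $g$ anchored for $f$ on $B$, with open sets $U_g$ as in \textup{(A1)}. For every $y_{-H}\in B_{-H}$, the map $f_H(\cdot,y_{-H})$ has no zero on the boundary of $\prod_gU_g$ and has nonzero degree on this set.
\end{lemma}

\begin{proof}
Fix $b\in B_H$. In each component $f_g$, replace $y_{H\setminus g}$ by $(1-t)y_{H\setminus g}+tb_{H\setminus g}$. By (A1), this homotopy has no boundary zero. At $t=1$ it is a product of maps of nonzero degree.
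\end{proof}

Let $f\colon B\to\R^S$ be continuous on a box, and let $U\subset B$ be open. Call $(f,U)$ \emph{good} if $f$ has no zero on $\partial U$, $\deg(f,U)\neq0$, and the zeros in $U$ form a totally disconnected set. This set is compact. It can therefore be covered by finitely many disjoint open subsets of $U$, of arbitrarily small diameter and with no zeros on their boundaries. We call these \emph{fine covers}.

\begin{lemma}\label{lem:tri}
Let $(f,U)$ be good, and partition $S$ into nonempty sets $A$ and $H$. Suppose that $f_A$ depends only on $y_A$. Write $U(a)=\{y_H:(a,y_H)\in U\}$. Then there is an open $V\subset B_A$ such that $(f_A,V)$ is good and $(f_H(a,\cdot),U(a))$ is good for every zero $a\in V$ of $f_A$.
\end{lemma}

\begin{proof}
Let $E$ be the projection to $\R^A$ of the compact set $\{y\in\partial U:f_H(y)=0\}$. It is disjoint from the zero set $Z_A$ of $f_A$ in $B_A$. Off $E$, the degree
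\[
\mu(a)=\deg(f_H(a,\cdot),U(a))
\]
is defined and locally constant, with value $0$ when $U(a)$ is empty. For $\nu\ne0$, the set $V_\nu=\{\mu=\nu\}$ is an open subset of $B_A$ with boundary in $E$. We claim that
\begin{equation}\label{eq:fiber}
\deg(f,U)=\sum_{\nu\ne0}\nu\deg(f_A,V_\nu).
\end{equation}
The sum is finite because $Z_A$ is compact. Neither side changes under a small uniform perturbation of $f_A$. To prove \eqref{eq:fiber}, we may thus assume that $f_A$ is smooth with $0$ as a regular value. Localize near one of its finitely many zeros $a$, and freeze the first argument of $f_H$ at $a$ by a homotopy. By the product formula, this zero contributes $\mu(a)\operatorname{sign}\det Df_A(a)$ to each side. The claim follows.

Return to the original $f$, and choose $V=V_\nu$ with $\nu\deg(f_A,V_\nu)\ne0$. For $a\in Z_A\cap V$, the zeros of $f_H(a,\cdot)$ give zeros of $f$, so that pair is good.

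It remains to show that $Z_A\cap V$ is totally disconnected. Take a fine cover $(U_\ell)$ with diameters below $\eta$, and define $\mu_\ell$ from $U_\ell$ as above. On $Z_A$, each $\mu_\ell$ is locally constant and $\mu=\sum_\ell\mu_\ell$. So the sets $\{a\in Z_A:\mu_\ell(a)\ne0\}$ are open and closed in $Z_A$, have diameter below $\eta$, and cover $Z_A\cap V$. Since $\eta$ is arbitrary, we are done.
\end{proof}

\begin{lemma}\label{lem:split}
If $(f,U)$ is good, then $f$ has a zero $y^*\in U$ with the following property. Every neighborhood of $y^*$ contains a box on which $S$ has a partition into anchored sets.
\end{lemma}

\begin{proof}
We use induction on $|S|$. It suffices to find such boxes inside $U$ with arbitrarily small diameter. Indeed, each contains a zero by Lemma~\ref{lem:product}, so they accumulate at a zero in $U$.

By additivity over a fine cover, there are an arbitrarily small box $B'\subset U$ and an open $U'\subset B'$ with $(f,U')$ good. Suppose first that there is no nonempty $A\subsetneq S$ for which $f_A$ depends only on $y_A$ in $B'$. Then $S$ itself is anchored on $B'$. This includes the case $|S|=1$.

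Otherwise take such an $A$, put $H=S\setminus A$, and apply Lemma~\ref{lem:tri} to $(f,U')$ on $B'$. The induction hypothesis for $(f_A,V)$ gives a point $a^*$. The induction hypothesis for $(f_H(a^*,\cdot),U'(a^*))$ gives a box $C_H\subset B'_H$ and a partition of $H$ into anchored sets.

By uniform continuity, (A1) and (A2) remain true for $f_H(a,\cdot)$ for all $a$ in a neighborhood of $a^*$, with the same open sets and a common positive margin. By the choice of $a^*$, this neighborhood contains a box $C_A\subset B_A'$ with a partition of $A$ into sets anchored for $f_A$. Since $f_A$ does not depend on $y_H$, the two partitions together work on $C_A\times C_H$.
\end{proof}

We now turn to anchored search. Unless stated otherwise, anchoring refers to $G$.

\begin{lemma}\label{lem:test}
In a large round, let $K$ be a class, $g\subset K$, and $C\subset B_K$ a box.
\begin{enumerate}
\item[(a)] If $g$ passes on $C$, it is $\eps$-anchored on $C\times B_{-K}$.
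\item[(b)] If $g$ is $5\eps$-anchored on $C\times B_{-K}$, it passes on $C$.
\end{enumerate}
Moreover, every set that is $9N\eps$-anchored on $B$ lies in a single class.
\end{lemma}

\begin{proof}
Cells have diameter at most $2k3^{-k^2}=o(\eps)$. So $\|\hat G_K(y_K,\lambda)-G_K(y)\|\le\eps$ whenever $y_{-K}$ lies in the cells indexed by $\lambda$. Every $y_{-K}\in B_{-K}$ corresponds to some $\lambda$, and conversely. The norms in (A1) and (A2) thus change by at most $2\eps$ between $G$ and $\hat G$.

In (b), $G_g$ itself is the required continuous map. In (a), both $G_g$ and the map from the test are within $\eps$ of $\hat G_g$, which has norm at least $3\eps$ on $\partial U$. The segment between them avoids $0$ on $\partial U$, so their degrees agree.

For the last claim, let $g$ be $9N\eps$-anchored and let $A\subsetneq g$ be nonempty. By (A2), some $i\in A$ has two table entries more than $6N\eps$ apart whose indices differ only at players in $g\setminus A$. Changing these indices one at a time yields an edge from $g\setminus A$ to $A$. As $A$ is arbitrary, $g$ is strongly connected.
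\end{proof}

\begin{proposition}\label{prop:stable}
In every concave game there are finitely many resets. After every large round, all groups are anchored on the current box, and $\|G(y^k)\|=O(\eps_k)$.
\end{proposition}

\begin{proof}
Call a player \emph{fresh} if no one shares her tag and her box is $[-j,j]^{d_i}$ with $j\ge C_0+1$. By a homotopy to the identity, she is $1$-anchored whatever the other boxes are, so she passes.

In a large round, a class that resets therefore contains a player who is not fresh, and the reset makes all its members fresh. Fresh players stay fresh in non-square rounds. So among any $N+1$ consecutive large non-square rounds, one has no reset.

Suppose that a large round $k$ has no reset. By Lemma~\ref{lem:test}(a), all groups are $\eps_k$-anchored at its end. This remains true under simultaneous refinements, since shrinking the outsiders' boxes preserves anchoring. Distinct groups receive distinct tags. As $\eps_k\ge9N\eps_{k+1}$, each group lies in one class in round $k+1$ and passes. By induction there is no further reset.

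Each class $K$ is now a union of anchored groups. By Lemma~\ref{lem:product}, $G_K(\cdot,y^k_{-K})$ has a zero in $B_K$. Apply \eqref{eq:sel} with the nearest grid point.
\end{proof}

It follows that there are finitely many alarms and that $\dist(y^k,Z)\to0$. Rest stages have density one, which proves the statement following Theorem~\ref{thm:conv}.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
The regret claim is Lemma~\ref{lem:regret}. After the last reset the boxes are nested. Let $Q$ be the set of players who take part in infinitely many refinements. Their boxes shrink to a point $q\in\R^Q$. Let $P$ be the set of the other players, and suppose that $P\neq\emptyset$.

Refinements involve whole groups. So, eventually, $P$ is a union of fixed groups with fixed boxes, and $Q$ is a union of groups in every round. If $Q\ne\emptyset$, Lemma~\ref{lem:product} gives a zero of $G_Q(y_P,\cdot)$ in the current $B_Q$, for every $y_P\in B_P$ and every large round. In the limit,
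\[
G_Q(y_P,q)=0\quad\text{for all }y_P\in B_P .
\]
Put $f=G_P(\cdot,q)$. Every zero $y_P\in B_P$ of $f$ then satisfies $(y_P,q)\in Z$, so these zeros form a totally disconnected set. The groups in $P$ are anchored for $f$. By Lemma~\ref{lem:product}, $(f,U)$ is good for some $U$.

For distinct $i,j\in P$, draw an arrow from $j$ to $i$ if $f_i$ depends on $y_j$ somewhere in $B_P$. Let $S$ be a strongly connected component with no incoming arrow. By (A2), $S$ is a union of groups. Each arrow is witnessed by a fixed positive difference at two points that remain in $B$, so it is an edge in all large rounds. Hence $S$ lies in a single class.

The map $f_S$ depends only on $y_S$. By Lemma~\ref{lem:tri}, or directly if $S=P$, some pair $(f_S,V)$ is good. Lemma~\ref{lem:split} gives a box $C_S\subset B_S$ with $\diam C_i\le\frac12\diam B_i$, and a partition of $S$ into sets that are $\rho$-anchored for $f_S$ on $C_S$, for some $\rho>0$.

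As $B_Q$ shrinks, $\sup_B\|G_S-f_S\|\to0$. These sets are therefore $\rho/2$-anchored for $G$ on $C_S\times B_{-S}$ in all large rounds, and they pass by Lemma~\ref{lem:test}(b). So in every large square round, the class containing $S$ has a refinement of fixed positive value. Refinements involving only players in $Q$ have value tending to $0$. The chosen refinement must then involve a player in $P$, a contradiction.

Thus all boxes shrink to a point $q$. Then $y^k\to q$, and $G(q)=0$ by Proposition~\ref{prop:stable}. All probed points tend to $q$, alarms cease, and $\delta_k\to0$. Hence $X_n\to\Pi q$, a Nash equilibrium.
\end{proof}

\section{Rates of convergence}

Consider a step of multiscale search in a large round of a nondegenerate game. Since $w>N$, one of its $w$ sweeps activates nobody. The next sweep probes the same profiles with a threshold higher by $2\eps$, so it activates nobody either, and so on. By \eqref{eq:w} and $\eps\le r/k$, every player $i$ who stays inactive satisfies
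\begin{equation}\label{eq:inactive}
\|G_i\|\le r/w^3+(2w+1)\eps\le2r/w^3
\end{equation}
at every profile of the final lists. She has no outgoing edge, so she forms a class by herself.

\begin{lemma}\label{lem:global}
In a large round, the global step ends within $w^{-2}$ of $Z$.
\end{lemma}

\begin{proof}
Let $y'$ be its output and $K$ an active class. By Brouwer's theorem, $G_K(\cdot,y'_{-K})$ has a zero of norm at most $C_0$. An admissible grid point lies within $w^{-3}$ of it. By \eqref{eq:sel} and \eqref{eq:inactive}, $\|G(y')\|=O(w^{-3})$. Apply Proposition~\ref{prop:generic}(c).
\end{proof}

\begin{lemma}\label{lem:half}
In a large round, a step at scale $r\le2w^{-2}$ that starts within $r$ of $y^*\in Z$ ends within $r/2$ of $y^*$.
\end{lemma}

\begin{proof}
Otherwise there are steps in arbitrarily large rounds whose outputs $y'$ satisfy
\[
r/2<R:=\|y'-y^*\|\le(w+1)r .
\]
In particular $R\to0$. Pass to a subsequence along which $y^*$, the graph, and the set $I$ of inactive players are constant. We may also assume that $G(y^*+R\,\cdot)/R$ converges to a tangent map $f$, and that $(y'-y^*)/R\to z$ with $\|z\|=1$.

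After rescaling, the active players' cubes have bounded centers, radius at least $w^2/(w+1)$, and cells of side at most $2/w^3$. Their grids thus become dense in the whole space. Also $\eps/R\to0$.

By \eqref{eq:inactive}, $f_I(z_I,\cdot)\equiv0$. So $z_I=0$ by \eqref{eq:nd}. By Lemma~\ref{lem:survey}, on the subspace where the $I$-coordinates vanish, $f_i$ depends only on the coordinates of $i$ and of players with an edge to $i$.

Take the active classes in topological order. Suppose that $z_j=0$ for all ancestors $j$ of the class $K$. The grid point nearest to $y_K^*$ is admissible, so \eqref{eq:sel} gives in the limit
\[
\|f_K(z)\|\le\|f_K(0,z_{-K})\|=\|f_K(0)\|=0 .
\]
Let $A$ consist of $I$, $K$, and the ancestors of $K$. At any point with $A$-coordinates $z_A$, we have $f_I=0$, $f_K=f_K(z)=0$, and $f_j=f_j(0)=0$ for each ancestor $j$. So $z_A=0$ by \eqref{eq:nd}. By induction $z=0$, a contradiction.
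\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The regret claim is Lemma~\ref{lem:regret}. The first scale after the global step lies in $[w^{-2},2w^{-2})$. Lemmas~\ref{lem:global} and~\ref{lem:half} therefore give $\dist(y^k,Z)\le2^{-k-1}$ for all large $k$.

Let $L$ be a Lipschitz constant of $G$. A large round $k$ starts with $\|G(y^{k-1})\|\le L2^{-k}$, so it has no alarm. In the global step, and in each step with $r\ge Lw^32^{-k}$, nobody becomes active and nobody moves. The remaining scales sum to $O(w^32^{-k})$. Hence every point probed in round $k$ is within $O(w^52^{-k})=O(k2^{-k})$ of $y^{k-1}$.

Since $Z$ is finite, the zero nearest to $y^k$ is eventually a fixed $y^*$. With $x^*=\Pi y^*$, we get $\|X_n-x^*\|^2=O(k^24^{-k})$ throughout round $k$. This round has $(k+1)k^{19}16^k$ stages. So its stages satisfy $n=O(k^{20}16^k)$ and $k=O(\log n)$, and the bound follows.
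\end{proof}

\section{The role of information}

\begin{proof}[Proof of Theorem~\ref{thm:imp}]
Suppose that the three rules converge almost surely to an equilibrium in every concave game. We build a game in which player 1 never reaches her optimum exactly, player 2 keeps having to revise her limit, and each revision reverses player 3's best response.

\smallskip\noindent\emph{Step 1: an optimum that is never played.}
Fix a smooth $\psi$ supported in $(-1,1)$ with $\psi(t)=t$ for $|t|\le\frac12$. Fix $\kappa\in(0,\frac12]$ with $\kappa|\psi''|\le1$. Given signs $\sigma=(\sigma_0,\sigma_1,\dots)$, start from $\phi_0(x)=-x^2$, $a_0=0$, $\ell_0=1$, and set
\begin{gather*}
\phi_{k+1}(x)=\phi_k(x)+\sigma_k\kappa\ell_k^2\,\psi\bigl((x-a_k)/\ell_k\bigr),\\
a_{k+1}=a_k+\sigma_k\kappa\ell_k/2,\qquad \ell_{k+1}=\kappa\ell_k/4 .
\end{gather*}
Let $I_k=[a_k-\ell_k,a_k+\ell_k]$. The two possible intervals $I_{k+1}$ are disjoint and lie in the middle half of $I_k$. By induction, $\phi_k(x)+(x-a_k)^2$ is constant on $I_k$, and $-3\le\phi_k''\le-1$ everywhere.

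So $\phi_k$ converges in $C^1$ to a strongly concave function $\phi_\sigma$ with Lipschitz derivative. Its maximizer is $a_\sigma=\lim a_k$, and the map $\sigma\mapsto a_\sigma$ is injective. Also $\phi_\sigma=\phi_k$ outside $I_k$.

Give player 1 the payoff $\phi_\sigma(x_1)$ and fix the seed. Suppose that she first plays $a_\sigma$ at stage $n$. Her earlier actions lie outside some $I_k$, so she would also play $a_\sigma$ at stage $n$ with payoff $\phi_k$. There are only countably many stages and functions $\phi_k$. Hence this happens for countably many $\sigma$.

By Fubini's theorem with fair random signs, there is a $\sigma$ for which she almost surely never plays $a:=a_\sigma$. Fix $u_1=\phi_\sigma(x_1)$. Her play is the same in all the games below.

\smallskip\noindent\emph{Step 2: forcing reversals.}
We choose numbers $1=\eta_1>\eta_2>\dots>0$ and nondegenerate closed intervals $[-1,1]=D_1\supset D_2\supset\cdots$. With $h_j(x)=(\eta_j-|x-a|)_+$, the game $\Gamma_k$ has payoffs $u_1$ and
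\begin{align*}
u_2^k&=-\sum_{j\le k}2^{-j}h_j(x_1)\dist(x_2,D_j)^2,\\
u_3^k&=x_3\sum_{j\le k}(-2)^{-j}h_j(x_1)\dist(x_2,D_{j+1}).
\end{align*}
For every $k\le\infty$, this is a concave game with Lipschitz gradients.

Suppose that $\eta_j$ and $D_j$ are chosen for $j\le k$. The play of players 1 and 2 under $(u_1,u_2^k)$ does not depend on player 3's payoff. At any equilibrium, $x_1=a$ and $x_2\in D_k$. By our assumption, applied with $u_3=0$, the actions $X_{2,n}$ converge almost surely to some $Y\in D_k$. Among $2^k$ disjoint subintervals of $D_k$, choose $D_{k+1}$ with $\mathbb P(Y\in D_{k+1})\le2^{-k}$. This defines $\Gamma_k$.

At $(a,Y)$, the terms of $u_3^k$ with $j<k$ vanish. If $Y\notin D_{k+1}$, player 3's unique best response is $(-1)^k$, so her actions in $\Gamma_k$ converge to it. We can therefore choose a stage $t_k\ge k$ such that, in $\Gamma_k$,
\[
\mathbb P\bigl((-1)^kX_{3,t_k}<\tfrac12\bigr)\le2^{1-k}.
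\]
By Step 1, we can then choose $\eta_{k+1}\in(0,\eta_k)$ with
\[
\mathbb P\Bigl(\min_{n\le t_k}|X_{1,n}-a|\le\eta_{k+1}\Bigr)\le2^{-k}.
\]

\smallskip\noindent\emph{Step 3: the limit game.}
Outside the last event, all terms with $j>k$ contribute nothing to payoffs or gradients up to stage $t_k$. Play in $\Gamma_\infty$ then coincides with play in $\Gamma_k$ up to that stage. So in $\Gamma_\infty$,
\[
\mathbb P\bigl((-1)^kX_{3,t_k}<\tfrac12\bigr)\le3\cdot2^{-k}.
\]
By Borel--Cantelli, $X_{3,n}$ almost surely diverges, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obs}]
A player can now send a bit to everyone without error, by either repeating her last action or changing it by an arbitrarily small amount. In round $k$, the players sweep the grid of a common cube, using the parameters of anchored search and their indices as labels. They then share their tables while moving by at most $\delta_k$. They start at a round large enough for these instructions to make sense.

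The cubes follow a depth-first search of the dyadic subdivision tree of the cube of radius $j$ about the origin, starting with $j=1$. If all joint readings have norm above $\eps_k$, the current cube is discarded. Otherwise the search descends to its first child. A cube is also discarded once all its children are. If the root is discarded, the search restarts with $j+1$.

By the accuracy bound of Appendix~\ref{app:survey}, almost surely no cube containing a zero of $G$ fails its test in a large round. A search begun late enough, with $j\ge C_0$, therefore never ends. So there is a final search, and it is infinite.

This search tests each cube at most once and never returns to a discarded subtree. Hence its depth tends to infinity, and its ancestor at each fixed depth is eventually constant. The cubes thus converge to a point $y^*$. Infinitely many of them pass the test, so $G(y^*)=0$. It follows that $X_n\to\Pi y^*$, a Nash equilibrium.
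\end{proof}

\end{document}
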